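\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathscr A}\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}\newcommand{\cK}{\mathscr K}
\newcommand{\cO}{\mathscr O}\newcommand{\cP}{\mathscr P}
\newcommand{\cV}{\mathscr V}\newcommand{\cW}{\mathscr W}
\newcommand{\lra}{\longrightarrow}\newcommand{\ov}{\overline}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

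\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{Modular sheaves with many moduli via semiregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of O'Grady's theorem that certain moduli spaces of slope stable vector bundles on a general polarized hyperk\"ahler variety of type $K3^{[2]}$ have a component of dimension $2a^2+2$. We start from his bundles on $S^{[2]}$, with $S$ a $K3$ surface of Picard number one. Their obstruction space is a line, and a Chern--Weil integral shows that every obstruction vanishes. Stability of the deformed bundles follows by specialization. In an appendix we show that the same moduli spaces can be empty on special polarized varieties.
\end{abstract}
\maketitle

\section{Introduction}

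\subsection{Background and motivation}
To vector bundles $\cE_1,\cE_2$ on a $K3$ surface $S$, O'Grady~\cite{OGa} associates a vector bundle $\cG(\cE_1,\cE_2)$ on $S^{[2]}$. For isotropic Mukai vectors these bundles had been studied by Markman~\cite{Mar}. Taking $\cE_1$ spherical instead, and then deforming, O'Grady obtains moduli spaces of arbitrarily large dimension on general polarized hyperk\"ahler (HK) varieties of type $K3^{[2]}$.

In~\cite{OGa} the bundle is deformed by means of Verbitsky's theory of hyperholomorphic connections, so it must first be proved stable for a K\"ahler class. This is done for elliptic $S$, using spectral curves, a Lagrangian fibration, and a wall and chamber decomposition. The sequel~\cite{OGb} proves much finer results when $\rk(\cE_1)=2a$. There the Lagrangian fibration is replaced by the Hilbert--Chow contraction, while the chambers and Verbitsky's theory remain.

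The observation behind the present paper is that $\cG(\cE_1,\cE_2)$ is semiregular in the sense of Buchweitz and Flenner~\cite{BF}. Hence one may deform first and check stability afterwards, on a variety of Picard number one. The resulting proof needs no hyperholomorphic connections, walls, Lagrangian fibrations or McKay correspondence, and it quotes no result of~\cite{OGa,OGb}. For a recent use of semiregularity to deform another sheaf built from Hilbert schemes, see~\cite{Bai}.

\subsection{Main result}
For a torsion free sheaf $\cF$ put
\[
\Delta(\cF)=c_1(\cF)^2-2\rk(\cF)\ch_2(\cF),\qquad w(\cF)=(\rk(\cF),c_1(\cF),\Delta(\cF)).
\]
Let $X$ be a HK variety of type $K3^{[2]}$, with Beauville--Bogomolov--Fujiki form $q$, and let $h$ be a primitive ample class, of divisibility $\dv(h)$. We write $M_w(X,h)$ for the moduli scheme of $h$ slope stable vector bundles with $w(\cF)=w$. Couples $(X,h)$ with given $q(h)$ and $\dv(h)$ have an irreducible moduli space, see~\cite[Sect.~3]{Deb}. The word \emph{general} refers to a dense Zariski open subset of that space.

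\begin{thm}[O'Grady]\label{thm:main}
Let $r_1\ge1$ and $a\ge2$ be integers with $r_1\mid 2a$. Let $(X,h)$ be a polarized HK variety of type $K3^{[2]}$, with $\dv(h)=1$ if $r_1$ is even and $\dv(h)=2$ if $r_1$ is odd. Assume that
\begin{equation}\label{eq:cong}
q(h)\equiv
\begin{cases}
-2 \pmod{2r_1} & \text{if } r_1\equiv 0 \pmod 4,\\
-2r_1-8 \pmod{8r_1} & \text{if } r_1\equiv 1 \pmod 4,\\
r_1-2 \pmod{2r_1} & \text{if } r_1\equiv 2 \pmod 4,\\
2r_1-8 \pmod{8r_1} & \text{if } r_1\equiv 3 \pmod 4,
\end{cases}
\end{equation}
and put
\begin{equation}\label{eq:w}
w=ar_1\left(2r_1,\ \frac{2}{\dv(h)}h,\ \frac{ar_1^3}{3}c_2(X)\right).
\end{equation}
If $(X,h)$ is general, then $M_w(X,h)$ is non empty and has a generically smooth irreducible component of dimension $2a^2+2$. For every $(X,h)$ as above there is a Gieseker--Maruyama semistable sheaf $\cF$ with $w(\cF)=w$.
\end{thm}

One point of wording needs attention. In Theorem~1.1 of~\cite{OGa} (we refer to the arXiv text) the word ``general'' comes after the assertion that $M_w(X,h)$ is non empty. That assertion can therefore be read as applying to every $(X,h)$, although the abstract and the proof in loc.~cit.\ concern general $(X,h)$. We do not prove it under that reading, because it is then false.

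\begin{prp}\label{prp:empty}
There is a polarized HK variety $(X,h)$ of type $K3^{[2]}$, with $q(h)=4$ and $\dv(h)=1$, such that $M_w(X,h)$ is empty for $r_1=2$ and every $a$.
\end{prp}

The paper is organized as follows. In Section~\ref{sec:k3} we produce $\cE_1$ and $\cE_2$. In Section~\ref{sec:hilb} we establish four properties of $\cG(\cE_1,\cE_2)$, three of which are read off a single exact sequence. Section~\ref{sec:def} contains the vanishing of the obstructions, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Proposition~\ref{prp:empty} is proved in Appendix~\ref{sec:app}, on which nothing else depends.

We work over $\CC$. The fiber of a vector bundle $\cF$ at $x$ is $\cF(x)$, and $\End^0\cF$ is the bundle of traceless endomorphisms.

\section{Two vector bundles on a $K3$ surface}\label{sec:k3}

\subsection{Main result}
Let $r_1,a$ be as in Theorem~\ref{thm:main}. Let $S$ be a $K3$ surface with $\Pic(S)=\ZZ D$, where $D$ is ample and $D^2=2r_1s-2$ for an integer $s$. Let $\eta\in H^4(S)$ be the class of a point, and consider the Mukai vectors
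\[
v_1=(r_1,D,s),\qquad v_2=av_1-\frac{2a}{r_1}\eta.
\]
Thus $v_1^2=-2$, $\langle v_1,v_2\rangle=0$ and $v_2^2=2a^2$.

\begin{prp}\label{prp:k3}
There are slope stable vector bundles $\cE_1,\cE_2$ on $S$ with Mukai vectors $v_1,v_2$. They satisfy $\Ext^*(\cE_1,\cE_2)=\Ext^*(\cE_2,\cE_1)=0$.
\end{prp}

The existence of a slope stable $\cE_2$ is a case of a criterion of Yoshioka~\cite{Yos}. We give a direct argument, based on two classical facts.
\begin{enumerate}
\item[(a)] A Mukai vector of positive rank and square $-2$ is the Mukai vector of a semistable sheaf (Kuleshov, see~\cite[Ch.~10]{HuyK3}).
\item[(b)] A flat family of sheaves on $S$ over a smooth base $B$ defines a $2$-form on $B$: one pulls back the trace pairing $\Ext^1\times\Ext^1\to H^2(\cO_S)\cong\CC$ by the Kodaira--Spencer map. The form is additive in exact sequences of flat families, because up to a constant it is a K\"unneth component of $\ch_2$~\cite[Sects.~10.1, 10.3]{HL}. The moduli space of simple sheaves with Mukai vector $v$ is smooth of dimension $v^2+2$, and on it the form is non degenerate~\cite{Muk}.
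\end{enumerate}

\subsection{Proof of Proposition~\ref{prp:k3}}
Let $\cE_1$ be semistable with Mukai vector $v_1$. It is slope stable because $D$ generates $\Pic(S)$. If $c$ is the length of $\cE_1^{\vee\vee}/\cE_1$, then $-2\le v(\cE_1^{\vee\vee})^2=-2-2r_1c$. Hence $\cE_1$ is locally free.

Let $Z\subset S$ consist of $2a/r_1$ distinct points. Let $U$ be a general $a$-dimensional subspace of $\Hom(\cE_1,\cO_Z)\cong\CC^{2a}$. The evaluation map $U\otimes\cE_1\to\cO_Z$ is onto, and its kernel $\cK$ is slope semistable with Mukai vector $v_2$. An endomorphism of $\cK$ extends to $\cK^{\vee\vee}=U\otimes\cE_1$, hence it is induced by a function $t$ on $Z$ with $tU\subset U$. If $t$ were non constant, $U$ would be preserved by one of the finitely many idempotents $\ne0,1$ of $H^0(\cO_Z)$, contrary to its generality. Thus $\cK$ is simple.

An \'etale neighborhood $B$ of $[\cK]$ in the moduli space of simple sheaves carries a family of slope semistable sheaves. Each of them has a filtration whose quotients are torsion free, slope stable and of equal slope. The relative flag schemes have countably many components. So, after replacing $B$ by a variety \'etale over it, we may assume that the family has a filtration of this kind with $B$-flat quotients $\cF_1,\dots,\cF_N$.

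The fibers of $\cF_j$ have Mukai vector $k_jv_1-b_j\eta$, for integers $k_j\ge1$ and $b_j$. Its square is $2k_jn_j$, where $n_j=r_1b_j-k_j$. We have $\sum k_j=\sum n_j=a$. By stability $k_jn_j\ge-1$, so either $n_j\ge0$ or $(k_j,n_j)=(1,-1)$. By~(b), a $2$-form of rank $2a^2+2$ is a sum of $2$-forms of ranks at most $2k_jn_j+2$.

Let $m$ be the number of indices with $(k_j,n_j)=(1,-1)$, and let $l\ge1$ be the number of the other indices. For the latter we have $k_j\le a-m-l+1$, and their $n_j$ add up to $a+m$. Therefore
\begin{align*}
a^2+1\le\sum_j(k_jn_j+1)&\le l+(a-m-l+1)(a+m)\\
&=a^2+1-m^2-(l-1)(a+m-1).
\end{align*}
Since $a\ge2$ we get $m=0$ and $l=1$. Hence a member $\cE_2$ of the family is slope stable.

The bundles $\cE_1$ and $\cE_2^{\vee\vee}$ are slope stable, with equal slopes and different ranks. So there are no non zero maps between them, and Serre duality gives
\[
-\dim\Ext^1(\cE_1,\cE_2^{\vee\vee})=\chi(\cE_1,\cE_2^{\vee\vee})=r_1\cdot\operatorname{length}(\cE_2^{\vee\vee}/\cE_2).
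\]
Both sides must vanish. Thus $\cE_2$ is locally free, and all the $\Ext$ groups in the statement are zero.\qed

\section{A vector bundle on $S^{[2]}$}\label{sec:hilb}

\subsection{The construction}\label{subsec:constr}
Let $\tau\colon Y\to S^2$ be the blow up of the diagonal $\Gamma$, with exceptional divisor $E$ of class $e$. Let $\iota$ be the involution of $Y$ exchanging the factors, and let $\rho\colon Y\to X_0=S^{[2]}$ be the quotient map. It is a flat double cover ramified along $E$, and $\rho^*$ is injective on rational cohomology.

For $\alpha\in H^*(S)$ we denote by $\alpha_1,\alpha_2$ its two pull-backs to $S^2$ or to $Y$. They agree on $E$, so $e(\alpha_1-\alpha_2)=0$. Recall the orthogonal decomposition $H^2(X_0;\ZZ)=\mu(H^2(S;\ZZ))\oplus\ZZ\delta$, where
\[
\rho^*\mu(\alpha)=\alpha_1+\alpha_2,\quad \rho^*\delta=e,\quad q(\mu(\alpha))=\alpha^2,\quad q(\delta)=-2.
\]
The cokernels of $\rho^*\Omega_{X_0}\to\Omega_Y$ and $\tau^*\Omega_{S^2}\to\Omega_Y$ are $\cO_E(-E)$ and $\Omega_{E/\Gamma}=\cO_E(2E)$. Comparing $\ch_2$ we find
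\begin{equation}\label{eq:c2}
\rho^*c_2(X_0)=24(\eta_1+\eta_2)-3e^2.
\end{equation}

Let $\cE_1,\cE_2$ be as in Proposition~\ref{prp:k3}. O'Grady's bundle is
\[
\cG=\rho_*\cV,\qquad\text{where}\quad \cV=\tau^*(\cE_1\boxtimes\cE_2).
\]
Its rank is $r=2ar_1^2$. The fiber product $Y\times_{X_0}Y$ is the union of the graphs of the identity and of $\iota$, which meet along $E$. This gives an exact sequence
\begin{equation}\label{eq:seq}
0\lra\cV'\lra\rho^*\cG\lra\cV\lra0,\qquad \cV'=(\iota^*\cV)(-E).
\end{equation}
A local section $f$ of $\rho_*\cO_Y$ acts on $\cG$. The induced endomorphism of $\rho^*\cG$ preserves~\eqref{eq:seq}. It acts as $f$ on $\cV$ and as $\iota^*f$ on $\cV'$.

\subsection{Main result}
Let $\cF$ be a vector bundle on a HK fourfold $X$ with symplectic form $\sigma_X$. Curvatures will always be multiplied by $\sqrt{-1}/2\pi$. Let $\Theta$ be the traceless part of the curvature of a Chern connection on $\cF$. The form $\tr\exp(\Theta)$ represents
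\[
\kappa(\cF)=\ch(\cF)\exp(-c_1(\cF)/\rk(\cF)),
\]
whose component in $H^{2p}(X)$ we denote by $\kappa_p(\cF)$. Note that $\Delta=-2\rk\cdot\,\kappa_2$. Define
\begin{equation}\label{eq:ell}
\ell_\cF\colon H^2(X,\End^0\cF)\lra\CC,\qquad \ell_\cF(\beta)=\int_X\tr(\beta\wedge\Theta^2)\wedge\sigma_X.
\end{equation}
This map depends only on the Dolbeault class of $\Theta$, which is the (normalized) traceless Atiyah class. It is a variant of a component of the semiregularity map of~\cite{BF}.

\begin{prp}\label{prp:G}
The vector bundle $\cG$ has the following properties.
\begin{enumerate}
\item $c_1(\cG)=ar_1(2\mu(D)-r_1\delta)$, $\ \Delta(\cG)=\frac{r^2}{12}c_2(X_0)$, and $\kappa_3(\cG)=0$.
\item For $p=0,\dots,4$ the numbers $h^p(\End^0\cG)$ are $0,\ 2a^2+2,\ 1,\ 2a^2+2,\ 0$.
\item The map $\ell_\cG$ is an isomorphism.
\item If $\cA\subset\cG$ is a saturated subsheaf of rank $k$, with $0<k<r$, and $c_1(\cA)=m\mu(D)+m'\delta$, then $m<k/r_1$.
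\end{enumerate}
\end{prp}

Item~(3) is the new point. The Chern character of $\cG$ and Item~(2) are computed in~\cite{OGa}. Item~(4) says that $\cG$ is stable for the nef class $\mu(D)$, and for $r_1=2a$ it appears in~\cite{OGb}. Testing stability on the slices $S\times\{y\}$ goes back to Schlickewei~\cite{Sch}; see also~\cite{Sta,RZ,Mar}.

\subsection{Proof of Proposition~\ref{prp:G}}
(1): Let $\lambda=D/r_1$. Then
\[
\ch(\cE_1)=r_1\exp(\lambda)(1-\eta+\eta/r_1^2),\qquad
\ch(\cE_2)=ar_1\exp(\lambda)(1-\eta-\eta/r_1^2).
\]
By~\eqref{eq:seq} the class $c=\rho^*c_1(\cG)/r$ equals $\lambda_1+\lambda_2-e/2$. This gives $c_1(\cG)$. Put $u=1-\eta_1-\eta_2+(1-r_1^{-4})\eta_1\eta_2$. Since $e(\eta_1-\eta_2)=0$, we have
\begin{equation}\label{eq:ch}
\begin{aligned}
\ch(\cV)\exp(-c)&=\tfrac r2\,u\exp(e/2)+a(\eta_1-\eta_2),\\
\ch(\cV')\exp(-c)&=\tfrac r2\,u\exp(-e/2)-a(\eta_1-\eta_2).
\end{aligned}
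\end{equation}
The sum of the two lines is $\rho^*\kappa(\cG)=ru\cosh(e/2)$. Hence $\kappa_3(\cG)=0$ and $\rho^*\Delta(\cG)=r^2(2\eta_1+2\eta_2-e^2/4)$. Now compare with~\eqref{eq:c2}.

\smallskip\noindent
(2): Since $R\tau_*\cO_Y(E)=\cO_{S^2}$, the K\"unneth formula gives
\[
\Ext^*(\cV',\cV)=\Ext^*(\cE_2,\cE_1)\otimes\Ext^*(\cE_1,\cE_2)=0.
\]
By adjunction and~\eqref{eq:seq} it follows that
\[
\Ext^*(\cG,\cG)=\Ext^*(\rho^*\cG,\cV)=\Ext^*(\cV,\cV)=\Ext^*(\cE_1,\cE_1)\otimes\Ext^*(\cE_2,\cE_2).
\]
The two factors have graded dimensions $(1,0,1)$ and $(1,2a^2+2,1)$. It remains to subtract $h^*(\cO_{X_0})=(1,0,1,0,1)$.

\smallskip\noindent
(3): Let $\sigma$ be a symplectic form on $S$, chosen so that $\rho^*\sigma_{X_0}=\sigma_1+\sigma_2$. The class $\phi=\ov\sigma_1-\ov\sigma_2\in H^2(\cO_Y)=H^2(\rho_*\cO_Y)$ is anti-invariant under $\iota$. So its image $\beta$ under $\rho_*\cO_Y\to\End\cG$ is traceless.

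Both $\rho^*\beta$ and the Atiyah class of $\rho^*\cG$ are represented by \v Cech cocycles with values in endomorphisms preserving~\eqref{eq:seq}. Hence the trace of a product of these classes is the sum of the traces on $\cV$ and on $\cV'$. On these two bundles $\rho^*\beta$ acts as $\phi$ and as $-\phi$. Thus $\frac12\rho^*\tr(\beta\wedge\Theta^2)$ is the product of $\phi$ and the component in $H^4$ of the \emph{difference} of the two lines of~\eqref{eq:ch}. That component is $2a(\eta_1-\eta_2)$. As $\rho$ has degree $2$,
\[
\ell_\cG(\beta)=2a\int_Y(\ov\sigma_1-\ov\sigma_2)(\eta_1-\eta_2)(\sigma_1+\sigma_2)=-4a\int_S\sigma\wedge\ov\sigma\ne0.
\]
We conclude by Item~(2).

\smallskip\noindent
(4): Suppose that $m\ge k/r_1$. Over $S^2\setminus\Gamma$ the sheaf $\rho^*\cA$ is an $\iota$-invariant subsheaf of $\cV\oplus\iota^*\cV$, and it is a subbundle away from codimension $2$. For general $y$, its restriction to $(S\setminus\{y\})\times\{y\}$ therefore determines a saturated subsheaf of
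\[
\bigl(\cE_1\otimes\cE_2(y)\bigr)\oplus\bigl(\cE_2\otimes\cE_1(y)\bigr)
\]
with rank $k$ and first Chern class $mD$. The displayed bundle on $S$ is slope polystable, and the slope of the subsheaf is at least as large. So the subsheaf is a direct summand~\cite[Cor.~1.6.11]{HL}. Since $\cE_1,\cE_2$ are simple with no maps between them, it equals $(\cE_1\otimes P_y)\oplus(\cE_2\otimes Q_y)$ for subspaces $P_y\subset\cE_2(y)$ and $Q_y\subset\cE_1(y)$.

Thus at a general point $(x,y)$ the fiber of $\rho^*\cA$ is the direct sum of its intersections with the fibers of $\cV$ and $\iota^*\cV$. The first intersection is $\cE_1(x)\otimes P_y$. By $\iota$-invariance it is also $Q_x\otimes\cE_2(y)$. A subspace of $\cE_1(x)\otimes\cE_2(y)$ which has both shapes is zero or everything. By $\iota$-invariance the same alternative holds for the second intersection. Hence $k=0$ or $k=r$, a contradiction.\qed

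\section{Extension to nearby fourfolds}\label{sec:def}

\subsection{Main result}
For a simple vector bundle $\cF$ on a HK manifold $X$, let $\Def(X,\cF)$ be the Kuranishi space of the couple $(X,\cF)$, see~\cite{Hua,CS}.

\begin{prp}\label{prp:def}
Let $\cF$ be a simple vector bundle on a HK fourfold $X$. Suppose that $\kappa_3(\cF)=0$ and that $\ell_\cF$ is injective. Then the map $\Def(X,\cF)\to\Def(X,\det\cF)$ is smooth. In particular its fiber $\Def(\cF)$ is smooth.
\end{prp}

This is an instance of the semiregularity principle of~\cite{BF}; see~\cite{BLM} for a general treatment by Chern--Simons forms. The case at hand has a short direct proof.

\subsection{Proof of Proposition~\ref{prp:def}}
We check the infinitesimal lifting criterion. Let $(A,\mathfrak m)$ be a local Artin $\CC$-algebra, and let $J\subset\mathfrak m$ be an ideal with $\mathfrak mJ=0$. Let $X_A$ be a deformation of $X$ over $A$ to which $\det\cF$ extends, and suppose that $\cF$ has been extended over $A/J$. We must extend it over $A$.

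We use the Dolbeault description of deformations. Let $\cA^\bullet$ be the sheaf of $C^\infty$ complex forms on $X$. The deformation $X_A$ is given by a Beltrami differential $\varphi$ with coefficients in $\mathfrak m$. Its $(1,0)$-forms $dz_j+\varphi\lrcorner\, dz_j$, for $1\le j\le4$, generate an ideal $I\subset\cA^\bullet\otimes A$ such that
\[
dI\subset I,\qquad I^5=0,\qquad \cA^\bullet\otimes A=I\oplus(\cA^{0,\bullet}\otimes A).
\]
A relative symplectic form on the Kuranishi family of $X$ gives a closed $2$-form $\sigma_A\in I^2$ lifting $\sigma_X$. An extension of $\cF$ to $X_A$ is given by an $A$-linear connection on the $C^\infty$ bundle $\cF\otimes A$ which lifts the chosen Chern connection, and whose curvature has coefficients in $I$.

Take such a connection over $A/J$, and lift it arbitrarily to a connection $\nabla$ over $A$. The curvature of $\nabla$ is
\[
R=R'+\beta,
\]
where $R'$ has coefficients in $I$ and $\beta$ is a $(0,2)$-form with values in $\End\cF\otimes J$. The Bianchi identity modulo $I$ reads $\ov\partial\beta=0$. Adding to $\nabla$ a $(0,1)$-form with values in $\End\cF\otimes J$ changes $\beta$ by an arbitrary $\ov\partial$-exact form. So we must show that the class of $\beta$ in $H^2(\End\cF)\otimes J$ vanishes.

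The class of $\tr\beta$ is the obstruction to lifting the determinant. It vanishes by hypothesis, since $H^1(\cO_X)=0$ makes extensions of line bundles unique. Denote traceless parts by a subscript $0$. From $\mathfrak mJ=0$ and $I^5=0$ we get
\[
\tr(R_0^3)\wedge\sigma_A=\tr\bigl((R'_0)^3\bigr)\wedge\sigma_A+3\tr(\beta_0\wedge\Theta^2)\wedge\sigma_X=3\tr(\beta_0\wedge\Theta^2)\wedge\sigma_X.
\]
The Chern--Weil transgression formula holds with coefficients in $A$, and shows that $\tr(R_0^3)-\tr(\Theta^3)$ is exact. Moreover $\tr(\Theta^3)$ is exact because $\kappa_3(\cF)=0$. Since $\sigma_A$ is closed, integration over $X$ gives $\ell_\cF(\beta_0)=0$ in $J$. As $\ell_\cF$ is injective, the class of $\beta_0$ is zero.\qed

\section{The main result}\label{sec:proof}

\subsection{Nearby deformations of $\cG$}
Let $(X,h)$ be as in Theorem~\ref{thm:main}, and put $i=\dv(h)$. In each of the four cases, \eqref{eq:cong} says that
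\[
q(h)=i^2\left(2r_1s-2-\frac{r_1^2}{2}\right)
\]
for an integer $s$. In particular $2r_1s-2>0$, so there is a $K3$ surface $S$ as in Section~\ref{sec:k3}. Let $L$ be the line bundle on $X_0=S^{[2]}$ with
\[
c_1(L)=i\left(\mu(D)-\frac{r_1}{2}\delta\right).
\]
This class is primitive, of square $q(h)$ and divisibility $i$. By Item~(1) of Proposition~\ref{prp:G}, $w(\cG)$ is given by~\eqref{eq:w} with $c_1(L)$ in place of $h$. In particular $c_1(\cG)/r=c_1(L)/(ir_1)$.

Let $T$ be a small ball representing the smooth germ $\Def(X_0,L)=\Def(X_0,\det\cG)$, with universal family $\{(X_t,L_t)\}_{t\in T}$. By Propositions~\ref{prp:G} and~\ref{prp:def} the map $\Def(X_0,\cG)\to T$ has a section. Hence $\cG$ extends to a holomorphic family of vector bundles $\cG_t$ on $X_t$.

\begin{clm}\label{clm:smooth}
After shrinking $T$, the space $\Def(\cG_t)$ is smooth of dimension $2a^2+2$ for all $t\in T$.
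\end{clm}
\begin{proof}
Let $h^p=h^p(\End^0\cG_t)$. Semicontinuity and Serre duality give $h^0=h^4=0$, $h^2\le1$ and $h^1=h^3$. The Euler characteristic $h^2-2h^1$ is constant and odd. So $h^2=1$ and $h^1=2a^2+2$. Thus the spaces $H^2(\End^0\cG_t)$ form a line bundle on $T$, and $\ell_{\cG_t}\ne0$ for $t$ near $0$ by continuity. Now apply Proposition~\ref{prp:def} to $\cG_t$.
\end{proof}

\begin{clm}\label{clm:stable}
For $t$ outside a countable union of proper analytic subsets of $T$, the line bundle $L_t$ is ample and $\cG_t$ is $L_t$ slope stable.
\end{clm}
\begin{proof}
For integers $0<k<r$ and $n\ge k/(ir_1)$, let $Z_{k,n}\subset T$ be the set of $t$ such that $\bigwedge^k\cG_t\otimes L_t^{-n}$ has a non zero section which is decomposable at every point. This is a closed analytic subset. Indeed, by Grauert's theorem the spaces of sections are, locally on $T$, the kernels of a holomorphic family of matrices. The Pl\"ucker equations cut out a closed analytic subset of the union of their projectivizations, and this subset is proper over $T$.

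We have $0\notin Z_{k,n}$. In fact a section as above on $X_0$ defines a saturated subsheaf $\cA\subset\cG$ of rank $k$, together with a non zero map $L^n\to\det\cA$. In an effective divisor class the coefficient of $\mu(D)$ is non negative, as one sees on a general slice $S\times\{y\}$. So the coefficient of $\mu(D)$ in $c_1(\cA)$ is at least $ni\ge k/r_1$. This contradicts Item~(4) of Proposition~\ref{prp:G}.

Now let $t$ lie outside all the $Z_{k,n}$, and assume that $\Pic(X_t)=\ZZ L_t$. By local Torelli the latter condition excludes only countably many proper analytic subsets. A HK manifold carrying a line bundle of positive square is projective~\cite[Thm.~3.11]{Huy}, so $L_t$ or its dual is ample. It is $L_t$ which is ample, because $c_1(L)$ lies in the positive cone of $X_0$.

Suppose that $\cG_t$ is not slope stable. Then it has a subsheaf of rank $0<k<r$ and determinant $L_t^n$, with $n\ge k/(ir_1)$. The induced map $L_t^n\to\bigwedge^k\cG_t$ shows that $t\in Z_{k,n}$, a contradiction.
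\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
It remains to pass from very general points of $T$ to a Zariski open set. Embed all polarized varieties of type $K3^{[2]}$ with square $q(h)$ and divisibility $i$ by a fixed large multiple of the polarization. The Hilbert scheme gives a projective family $\{(Y_b,h_b)\}_{b\in B}$ which contains all of them and is complete at every point. The base $B$ is smooth, and it is irreducible because the moduli space is.

Let $\ov M\to B$ be the relative moduli space of Gieseker--Maruyama semistable sheaves with invariants $w$ and the Hilbert polynomial of $\cG_t$. It is projective over $B$~\cite[Thm.~4.3.7]{HL}. Let $M\subset\ov M$ be the open subscheme of slope stable vector bundles. Its fiber $M_b$ is open in $M_w(Y_b,h_b)$.

Near a point corresponding to some $(X_t,L_t)$ with $L_t$ ample, the family over $B$ is induced by a submersion to $T$. By Claims~\ref{clm:smooth} and~\ref{clm:stable}, the set of $b$ such that $M_b$ has a smooth point of dimension $2a^2+2$ is therefore Zariski dense in $B$. In particular the projective map $\ov M\to B$ is onto. This is the last assertion of the theorem.

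Let $B^0\subset B$ be a dense open subset over which $M$ is flat. Over $B^0$, the locus where $M\to B$ is smooth of relative dimension $2a^2+2$ is open and non empty. Its image is a dense open subset of $B$. For $b$ in this image, $M_w(Y_b,h_b)$ has a generically smooth irreducible component of dimension $2a^2+2$.\qed

\appendix
\section{An empty moduli space}\label{sec:app}

\subsection{Outline of the section}
We prove Proposition~\ref{prp:empty}. First we show that certain stable bundles do not exist on the Hilbert square of a non projective $K3$ surface. Then we carry this statement to a projective fourfold along twistor families. We use the following results.
\begin{enumerate}
\item[(A)] A reflexive sheaf $\cH$ on a compact K\"ahler fourfold which is slope semistable for a K\"ahler class $\omega$ satisfies $\int\Delta(\cH)\omega^2\ge0$~\cite[Thm.~1.1]{LZZ}.
\item[(B)] If $X$ is a HK manifold of type $K3^{[2]}$ and $\Pic(X)$ has no class of square $-2$ or $-10$, then the K\"ahler cone of $X$ is its positive cone~\cite{Mon}.
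\item[(C)] Let $\cF$ be an $\omega$ slope stable vector bundle on a HK manifold. Suppose that $c_1(\cF)$ and $c_2(\cF)$ are Hodge classes on every member of the twistor family of $\omega$. Then the Hermite--Einstein connection of $\cF$ is integrable and Hermite--Einstein on every member~\cite[Thms.~2.3, 2.5]{Ver}. Being irreducible, it defines a slope stable bundle on each of them.
\end{enumerate}

Choose isotropic classes $f,g$ in the $K3$ lattice with $f\cdot g=2$, and put $\xi=f-g$. Thus $\xi^2=-4$. In this appendix $S$ is a $K3$ surface with $\Pic(S)=\ZZ\xi$. It contains no curves, and its K\"ahler cone is its positive cone. We keep the notation $X_0,Y,E,\Gamma,\rho,\tau,\iota$ of Subsection~\ref{subsec:constr}; formula~\eqref{eq:c2} still holds. Fix a K\"ahler class $\omega_0=\mu(\omega_S)-\epsilon\delta$ on $X_0$, where $\omega_S\in\xi^\perp$ is K\"ahler on $S$ and $0<\epsilon\ll1$.

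\subsection{Non existence on $S^{[2]}$}
\begin{lmm}\label{lmm:none}
For no $r>0$ is there an $\omega_0$ slope stable vector bundle $\cF$ on $X_0$ with
$w(\cF)=\left(r,\frac r2\mu(\xi),\frac{r^2}{12}c_2(X_0)\right)$.
\end{lmm}
\begin{proof}
Suppose that $\cF$ exists. By~\eqref{eq:c2},
\begin{equation}\label{eq:ch2}
\ch_2(\rho^*\cF)=\tfrac r8(\xi_1+\xi_2)^2-r(\eta_1+\eta_2)+\tfrac r8e^2.
\end{equation}
Let $S_y$ be the fiber of the second projection $\tau_2\colon Y\to S$ over a general point $y$, and let $\cF_y$ be the restriction of $\rho^*\cF$ to $S_y$. The first projection $\pi\colon S_y\to S$ is the blow up of $y$. Riemann--Roch gives
\begin{equation}\label{eq:chi}
\chi(\cF_y)=\chi(\cF_y^\vee)=2r-\tfrac r2-r-\tfrac r8=\tfrac{3r}8.
\end{equation}

\smallskip\noindent
\emph{Step 1: $H^0(\cF_y)=H^0(\cF_y^\vee)=0$.}
Define the degree of a sheaf on $Y$ to be the coefficient of $e$ in its first Chern class. Since $E$ is the only prime divisor on $Y$, saturation does not decrease the degree. A saturated $\iota$-invariant subsheaf of $\rho^*\cF$ is the pull-back of a subsheaf of $\cF$. By stability, $\iota$-invariant subsheaves of $\rho^*\cF$ thus have degree $\le0$, and degree $<0$ if their rank is neither $0$ nor $r$.

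We claim that every $\cP\subset\rho^*\cF$ with $0<\rk(\cP)<r$ has negative degree. We have
\[
2\deg\cP=\deg(\cP\cap\iota^*\cP)+\deg(\cP+\iota^*\cP).
\]
If $\deg\cP\ge0$, then $\cP+\iota^*\cP$ has rank $r$ and degree $0$. So it equals $\rho^*\cF$ at a general point of $E$. But $\iota$ acts trivially on the fiber of $\rho^*\cF$ at such a point. Hence $\cP$ and $\iota^*\cP$ have the same image in that fiber, of dimension less than $r$. This contradiction proves the claim.

Suppose that $H^0(\cF_y)\ne0$ for general $y$, so that $\cW=\tau_{2*}\rho^*\cF$ has positive rank. All meromorphic functions on $S_y$ are constant. Hence linearly independent sections of $\cF_y$ are independent at a general point, and $\tau_2^*\cW\to\rho^*\cF$ is injective. As $\deg\tau_2^*\cW=0$, the claim gives $\rk(\cW)=r$. Then $\det\cF_y$ has a non zero section, which is impossible because $S$ has no curves. The same argument applies to $\cF^\vee$.

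\smallskip
Now let $\cH=(\tau_*\rho^*\cF)^{\vee\vee}$. It agrees with $\rho^*\cF$ over $S^2\setminus\Gamma$, so
\[
\ch_2(\cH)=\tau_*\ch_2(\rho^*\cF)+p\,[\Gamma]
\]
for some $p\in\QQ$. We obtain incompatible bounds for $p$.

\smallskip\noindent
\emph{Step 2: $p\ge3r/8$.}
The reflexive sheaf $\cH$ is locally free away from codimension $3$. So its restriction $\cH_y$ to $S\times\{y\}$ is locally free, and equals $(\pi_*\cF_y)^{\vee\vee}$. By Riemann--Roch and the Leray spectral sequence,
\[
p=\chi(\cH_y)-\chi(\cF_y)=\operatorname{length}(\cH_y/\pi_*\cF_y)+\operatorname{length}(R^1\pi_*\cF_y).
\]
Since $H^0(\cF_y)=0$ we get $p\ge h^0(\cH_y)$. The canonical divisor of $S_y$ is the exceptional curve. Thus Hartogs' theorem, Serre duality, Step~1 and~\eqref{eq:chi} give
\[
h^0(\cH_y)\ge h^0(\cF_y\otimes K_{S_y})=h^2(\cF_y^\vee)\ge\chi(\cF_y^\vee)=3r/8.
\]

\smallskip\noindent
\emph{Step 3: $p\le r/8$.}
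From~\eqref{eq:ch2} and $\tau_*e^2=-[\Gamma]$ we get
\[
\Delta(\cH)=2r^2(\eta_1+\eta_2)+2r\left(\tfrac r8-p\right)[\Gamma].
\]
Let $\alpha,\alpha'\in\xi^\perp$ be K\"ahler classes on $S$. Every line bundle on $S^2$ has degree zero for the K\"ahler class $\alpha_1+\alpha'_2$. Hence $\cH$ is slope semistable, and $\int\Delta(\cH)(\alpha_1+\alpha_2')^2\ge0$ by~(A). The space $\xi^\perp\cap H^{1,1}_\RR(S)$ has signature $(1,18)$. So we may let $\alpha,\alpha'$ tend to isotropic classes with $\alpha\cdot\alpha'>0$. In the limit the inequality reads $4r(r/8-p)\,\alpha\cdot\alpha'\ge0$. This contradicts Step~2.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:empty}}
The lattice $\Lambda=\mu(\xi)^\perp\subset H^2(X_0;\ZZ)$ has signature $(3,19)$. It contains $h=\mu(f+g)$, which has square $4$ and has divisibility $1$ in $H^2(X_0;\ZZ)$. We adapt to $\Lambda$ the usual construction of generic twistor paths.

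Call a vector of $\Lambda_\RR$ \emph{generic} if it is orthogonal to no non zero element of $\Lambda$. Let $W_0\subset\Lambda_\RR$ be the positive $3$-space spanned by $\omega_0$ and the period plane of $X_0$. It is orthogonal to no non zero element of $\Lambda$, so it has a basis of generic vectors. Choose a second positive $3$-space which contains $h$ and has a basis of generic vectors.

The triples spanning a positive $3$-space form an open subset of $\Lambda_\RR^3$. After a change of sign, our two bases lie in the same connected component of it. Join them by a chain of overlapping open boxes $O_1\times O_2\times O_3$ contained in that component. Since generic vectors are dense, we can pass from one basis to the other by changing one generic vector at a time. This gives positive $3$-spaces $W_0,\dots,W_N$, with $h\in W_N$, such that each $W_{j-1}\cap W_j$ contains a plane $\Pi_j$ containing a generic vector.

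The twistor family of $(X_0,\omega_0)$ has $3$-space $W_0$. Given a twistor family with $3$-space $W_{j-1}$, let $X_j$ be a member with period plane $\Pi_j$. Then $\Pic(X_j)=\ZZ\mu(\xi)$. By~(B) the line $\Pi_j^\perp\cap W_j$ contains a K\"ahler class of $X_j$, and this class defines a twistor family with $3$-space $W_j$. The last family has a member $X$ whose K\"ahler class is a positive multiple of $h$. Thus $(X,h)$ is a polarized variety, and it satisfies the hypotheses of Theorem~\ref{thm:main} with $r_1=2$.

For $r_1=2$ we have $w=(r,\frac r2h,\frac{r^2}{12}c_2(X))$ with $r=8a$. Suppose that $M_w(X,h)$ is non empty. The integral class $\mu(g)=(h-\mu(\xi))/2$ is of type $(1,1)$ on $X$. Twisting by the dual of the corresponding line bundle, we get an $h$ slope stable bundle with invariants $(r,\frac r2\mu(\xi),\frac{r^2}{12}c_2(X))$. Its first two Chern classes are Hodge classes along all of our twistor families.

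On $X_j$, for $1\le j\le N$, slope stability for a K\"ahler class orthogonal to $\mu(\xi)$ means that there is no subsheaf of intermediate rank. So it does not depend on the class. Applying~(C) to the twistor families in reverse order, we obtain an $\omega_0$ slope stable bundle on $X_0$ with the same invariants. This contradicts Lemma~\ref{lmm:none}.\qed

\end{document}
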